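# Bounded-Round Forcing Captures Every Level of the W-Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the forcing process behind Zero Forcing and Power Dominating Set (PDS), a marked vertex with at most $k$ unmarked neighbors marks all of them. For a fixed threshold $k$ and a fixed number $\ell$ of rounds, Göttlicher, Hofmann and Niederbudde proved that PDS is $W[2\ell]$-complete. They placed Zero Forcing with pre-marked vertices between $W[2\ell-4]$ and $W[2\ell]$. We close this gap: the problem is $W[2\ell-2]$-complete for every $\ell\ge2$. Asking instead for a large selection that fails to mark the graph is $W[2\ell-3]$-complete, so one process yields complete problems for all levels $W[1],W[2],W[3],\dots$ Both results, and the $W[2\ell]$-completeness of PDS, hold on split graphs and remain true when $k$ is a second parameter or logarithmic in the size of the graph. With no restriction on $k$, both pre-marked problems become hard for the next level. In particular, pre-marked forcing with two rounds becomes $W[3]$-complete.

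## 1 Introduction

Zero Forcing and Power Dominating Set (PDS) ask for a small selection $S$ of vertices from which a local rule spreads marks over an entire graph. The rule lets a marked vertex *force* its last unmarked neighbor. Zero Forcing starts the process from $S$, and PDS starts it from the closed neighborhood $N[S]$. The first problem arose in the study of minimum rank [2] and the second in the monitoring of power networks [18]. Parameterized by the solution size, Zero Forcing is fixed-parameter tractable [1], whereas PDS is $W[P]$-complete [8].

Several variants have been studied. One can stop the process after $\ell$ rounds [1], let a vertex force up to $k$ neighbors at once [4], or supply a set $P$ of pre-marked vertices [10]. One can also reverse the objective and look for a largest selection that does *not* mark the graph. This is failed zero forcing [15], which is NP-hard [21].

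Göttlicher, Hofmann and Niederbudde [17] classified the minimization problems for fixed $k$. Their central theorem states that $\ell$-round $k$-PDS is $W[2\ell]$-complete. Their classification is exact except for Pre-Marked $\ell$-round $k$-Forcing, which they show to be in $W[2\ell]$ and, for $\ell\ge3$, hard for $W[2\ell-4]$. They suspect that this upper bound is not tight, and they expect most of their results to survive when $k$ is part of the input.

Complete problems above $W[2]$ are scarce. Examples come from supply chains [11] and from inclusion dependencies in databases [7], and structural parameterizations of Binary CSP give the odd levels from $W[3]$ on [9].

**Table 1.** Complexity for fixed $\ell\ge2$. A threshold is *small* if it is fixed, a second parameter, or $O(\log n)$. New results are bold. Entries marked † are completeness results when $\ell=2$.

| $\ell$-round problem | Fixed $k$, known [17] | Small $k$ (Theorem 12) | Unrestricted $k$ (Theorem 15) |
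|---|---|---|---|
| $k$-Forcing | FPT | FPT | **W[2ℓ−2]-hard**† |
| Failed Pre-Marked $k$-Forcing | not considered | **W[2ℓ−3]-complete** | **W[2ℓ−2]-hard**† |
| Pre-Marked $k$-Forcing | W[2ℓ−4]-hard (ℓ ≥ 3), in W[2ℓ] | **W[2ℓ−2]-complete** | **W[2ℓ−1]-hard**† |
| $k$-PDS | W[2ℓ]-complete | **W[2ℓ]-complete** | W[2ℓ]-hard [17] |

Our results are summarized in Table 1. We improve both bounds for pre-marked forcing by two levels, which makes the classification of [17] exact. The failed version of the same problem is complete for the odd levels, so every level is captured, already for $k=1$. We also determine these levels for growing thresholds, where the circuits of [17] have size $n^{\Theta(k)}$. Finally, some restriction on $k$ is necessary for the pre-marked problems, unless consecutive levels of the hierarchy coincide.

Our lower bounds use marked vertices as and-gates, as in [8, 17]. From [17] we also take the padding of a threshold with unmarked neighbors and the use of many copies to neutralize unintended selections. What is new is a gadget that needs no extra rounds for initialization, tolerates backward forcing and evaluates threshold gates. Our upper bounds rest on color coding [3]. Hashing is a known way to count to a small number in constant depth [19] or constant quantifier rank [5]. Here the point is to do so without spending a quantifier alternation.

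Section 2 fixes notation and states the results we rely on. Section 3 develops the gadget. Section 4 proves matching bounds for small thresholds, and Section 5 treats unrestricted thresholds. Section 6 lists open questions.

## 2 Preliminaries

Graphs $G=(V,E)$ are simple and undirected, with $n=|V|\ge2$. We write $N(v)$ and $N[v]$ for open and closed neighborhoods, and $[d]=\{1,\dots,d\}$. A *split graph* is a graph whose vertex set can be partitioned into a clique and an independent set.

**Forcing Problems.** The *forcing process* with threshold $k\ge1$ starts from a set $M_1\subseteq V$ and continues with
$$M_{i+1}=M_i\cup\{v\in N(w)\mid w\in M_i,\ |N(w)\setminus M_i|\le k\}.$$
As in [17], the initialization counts as round one. The process is *monotone*: enlarging $M_1$ can only enlarge each $M_i$. Thresholds above $n$ behave like $n$.

The round limit $\ell$ is always fixed. A selection $S\subseteq V$ *succeeds* if $M_\ell=V$, where the initial set depends on the problem:

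- $M_1=S$ in *$\ell$-round $k$-Forcing*;
- $M_1=S\cup P$, for a given $P\subseteq V$, in *Pre-Marked $\ell$-round $k$-Forcing*;
- $M_1=N[S]$ in *$\ell$-round $k$-PDS*;
- $M_1=\bigcup_{s\in S}\eta(s)$, for a given map $\eta\colon V\to2^V$, in *$\ell$-round Generalized $k$-Forcing*.

Given $d\ge1$, each of these problems asks for a successful selection of size at most $d$. *Failed Pre-Marked $\ell$-round $k$-Forcing* uses $M_1=S\cup P$ and asks for a set $S\subseteq V\setminus P$ of size at least $d$ that does not succeed. By monotonicity we may require $|S|=d$.

The parameter is $d$ unless stated otherwise. A claim about *small thresholds* is a claim about each of three settings:

1. $k$ is a fixed constant;
2. $k$ is part of the input and $k\le c\log_2n$, for a fixed $c\ge1$;
3. $k$ is part of the input and the parameter is $d+k$.

In all three, time $2^{O(d+k)}n^{O(1)}$ is FPT time. The threshold is *unrestricted* if it is an arbitrary part of the input and the parameter is $d$.

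**Parameterized Complexity.** A *$t$-normalized* circuit has $t$ alternating layers of and-gates and or-gates, with a single and-gate on top. Every gate has at least one input, reads only the layer below it, and has a path to the output. The bottom layer reads literals over a variable set $X$. The circuit is *monotone* if all literals are positive and *antimonotone* if all are negative. We identify an assignment with its set of true variables.

The problems WMNS[$t$] and WANS[$t$] ask whether a monotone, respectively antimonotone, $t$-normalized circuit has a satisfying assignment of size exactly $d$. We assume $1\le d<|X|$, since the other cases are trivial. For monotone circuits, "exactly" can be replaced by "at most".

**Fact 1** ([12], see also [16]). *WMNS[$t$] is $W[t]$-complete for even $t\ge2$. WANS[$t$] is $W[t]$-complete for odd $t\ge3$. Independent Set is $W[1]$-complete.*

A first-order sentence is in $\Sigma_{t,u}$ if it is in prenex form with $t$ alternating quantifier blocks, the first block is existential, and every other block has at most $u$ variables. The first block and the quantifier-free part may be arbitrarily long.

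**Fact 2** ([13, 16]). *For fixed $t,u\ge1$, deciding whether a given finite relational structure satisfies a given $\Sigma_{t,u}$-sentence is in $W[t]$, parameterized by the length of the sentence. The vocabulary may be part of the input.*

**Fact 3** ([20]). *For $1\le k\le n$, one can compute in time $2^{O(k)}n^{O(1)}$ a family of maps $[n]\to[k]$ such that every subset of $[n]$ of size at most $k$ is mapped injectively by some member.*

## 3 The Layered Circuit Framework

All our lower bounds use one gadget, which evaluates the following kind of circuit.

A *layered circuit* $C$ of height $h\ge1$ consists of disjoint nonempty sets $U_1,\dots,U_h$ of *gates*. The gates in $U_1$ are the *inputs*. Every gate in $U_i$ with $i\ge2$ has at least one *term* $(A,r)$, where $A\subseteq U_{i-1}$ and $1\le r\le|A|$.

Given a set $Y\subseteq U_1$ of true inputs, a term $(A,r)$ is true if at least $r$ gates of $A$ are true. A gate is true if one of its terms is true. The circuit *accepts* $Y$ if all gates of $U_h$ are true, and *rejects* $Y$ otherwise. The *slack* of $C$ is the largest value of $|A|-r$ over its terms, or zero if it has none. With slack zero, every term is a conjunction.

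### 3.1 The Gadget

Let $k$ be larger than the slack of $C$. The graph $H=H(C,k)$ has two kinds of vertices, *signals* and *rules*.

The signals are the gates of $C$ together with a set $D_i$ of $k$ *dummies* for every $i\in\{2,\dots,h\}$. Put $L_1=U_1$ and $L_i=U_i\cup D_i$ for $i\ge2$. The signals outside $L_1$ are *inner signals*.

A *level-$i$ rule with core $Q$ and demand $r$* is a new vertex adjacent to the gates in $Q$ and to $k+r-|Q|$ arbitrarily chosen dummies from $D_i$. For every $i\in\{2,\dots,h\}$ we add these level-$i$ rules:

- for every term $(A,r)$ of every $g\in U_i$, a *term rule* with core $A\cup\{g\}$ and demand $r$;
- for every $u\in U_{i-1}\cup U_i$, a *padding rule* with core $\{u\}$ and demand $1$;
- for every two distinct $u,u'\in U_i$, a *spreading rule* with core $\{u,u'\}$ and demand $1$.

A term rule uses between $0$ and $k-1$ dummies, by the bound on the slack. A level-$i$ padding rule is adjacent to all of $D_i$. Finally, every input gets a *cleanup rule*, which is adjacent to that input only. Note that the number of rules does not depend on $k$.

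A rule with demand $r$ has exactly $k+r$ neighbors among the signals. It can therefore force only if at least $r$ of them are marked. Conversely, it does force in that case, provided that it is marked and so are all its other neighbors.

We say that a graph $G$ *hosts* $H$ if $H$ is a subgraph of $G$ and every further edge at a signal of $H$ joins an input to a vertex outside $H$. Rules may thus gain edges to each other and to outside vertices. In the next two lemmas, $G$ hosts $H$ and $M_1,M_2,\dots$ is a forcing process on $G$ with threshold $k$.

Rules may force backwards, and they may mark false gates. The first lemma shows that such marks always arrive too late to matter.

**Lemma 4.** *If $M_1$ contains no inner signal and $U_h\subseteq M_h$, then $C$ accepts $M_1\cap U_1$.*

*Proof.* Evaluate $C$ on $M_1\cap U_1$. We show by induction on $j\le h$ that

- (a) $M_j\cap L_i=\emptyset$ for all $i>j$, and
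- (b) every gate in $M_j\cap U_j$ is true.

Both statements hold for $j=1$. Assume them for some $j<h$, and let $v\in M_{j+1}\cap L_i$ with $i\ge j+1$.

By (a), $v\notin M_j$. Hence $v$ is forced by a neighbor $a$. As $v$ is an inner signal, $a$ is a rule of some level $i'\in\{i,i+1\}$. The signals adjacent to $a$ lie in $L_{i'-1}\cup L_{i'}$, and at least one of them is in $M_j$. So (a) gives $i'-1\le j$, and therefore $i=i'=j+1$. This proves (a) for $j+1$.

Now suppose that $v$ is a gate. By (a), all signals in $N(a)\cap M_j$ lie in $L_j$. Thus the level-$(j+1)$ rule $a$ is adjacent both to a gate of $U_{j+1}$ and to a signal of $L_j$. Only term rules have this property, so $a$ belongs to a term $(A,r)$ of $v$. At least $r$ gates of $A$ are in $M_j$, and they are true by (b). Hence $v$ is true, which proves (b) for $j+1$.

The lemma is statement (b) for $j=h$. ∎

The late marks are in fact useful, since they clean up all layers but the last.

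**Lemma 5.** *Suppose that $M_1$ contains all rules and all their neighbors outside $H$. If $C$ accepts $M_1\cap U_1$, or if $M_1$ contains an inner signal, then $V(H)\subseteq M_h$.*

*Proof.* For $2\le i\le h$ and every $j$ we have
$$U_{i-1}\subseteq M_j\ \Longrightarrow\ L_i\subseteq M_{j+1}.\tag{1}$$
Indeed, the demands of all level-$i$ term rules are then met, and the level-$i$ padding rule of any $u\in U_{i-1}$ marks $D_i$.

The cleanup rules give $L_1\subseteq M_2$. By (1), $L_i\subseteq M_{i+1}$ for all $i$. It remains to show $L_h\subseteq M_h$.

*The circuit accepts.* By induction on $i$, every true gate of $U_i$ lies in $M_i$, because the rule of a true term has its demand met in $M_{i-1}$. Hence $U_h\subseteq M_h$. If $h\ge2$, some $u\in U_{h-1}$ is true as well, and its level-$h$ padding rule gives $D_h\subseteq M_h$.

*An inner signal is marked.* Let $v\in M_1\cap L_i$ with $i\ge2$. If $v$ is a dummy, the level-$i$ padding rules of all $u\in U_i$ force at once. If $v$ is a gate, its level-$i$ padding rule and all its spreading rules force at once. In both cases $L_i\subseteq M_2\subseteq M_i$. Repeated use of (1) gives $L_h\subseteq M_h$. ∎

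### 3.2 Reducing Circuits to Forcing Problems

**Lemma 6.** *Let $C$ be a layered circuit of height $\ell$ and slack less than $k$, and let $d\ge1$. In time polynomial in $|C|+k+d$ one can construct, on split graphs and with solution size $d$,*

1. *an instance of Pre-Marked $\ell$-round $k$-Forcing that has a solution if and only if $C$ accepts a set of at most $d$ inputs;*
2. *an instance of Failed Pre-Marked $\ell$-round $k$-Forcing that has a solution if and only if $C$ rejects a set of exactly $d$ inputs.*

*Proof.* *Successful selections.* Take $d+1$ copies of $H(C,k)$ and identify their corresponding inputs. Let $P$ be the set of all rules, and make $P$ a clique. The result is a split graph that hosts every copy.

If $C$ accepts $Y$, then selecting $Y$ marks every copy within $\ell$ rounds by Lemma 5. Conversely, let $S$ succeed with $|S|\le d$. Some copy has no inner signal in $S$. By Lemma 4 for that copy, $C$ accepts $S\cap U_1$.

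*Failing selections.* Take a single copy, and again pre-mark the rules and make them a clique. Every $S\subseteq V\setminus P$ consists of signals. If $S$ contains an inner signal, it succeeds by Lemma 5. If $S\subseteq U_1$, then by Lemmas 4 and 5 it succeeds exactly when $C$ accepts it. So the failing selections are precisely the rejected sets of inputs. ∎

With domination as the initialization, the first round evaluates one more layer of or-gates.

**Lemma 7.** *Let $(F,d)$ be an instance of WMNS[$2h$]. One can compute a polynomially bounded number $\Delta$ and, for every $k\ge1$, a split graph $G_k$, in time polynomial in $|F|+k$, such that the following are equivalent:*

1. *$F$ has a satisfying assignment of size at most $d$;*
2. *$(G_k,d)$ is a yes-instance of $h$-round $k$-PDS.*

*If $k\ge\Delta$, both are also equivalent to:*

3. *$(G_k,d)$ is a yes-instance of $(h+1)$-round $k$-Forcing.*

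*Proof.* Let $U_1,\dots,U_h$ be the or-layers of $F$ from the bottom up. An and-gate with input set $A$ gives the term $(A,|A|)$ to every or-gate that reads it. This defines a layered circuit $C$ of slack zero. For $Y\subseteq X$, let $Y^*$ be the set of gates in $U_1$ that read a variable of $Y$. Then $Y$ satisfies $F$ if and only if $C$ accepts $Y^*$.

Take $d+1$ disjoint copies of $H(C,k)$ and add the variables $X$ as vertices. Join every variable to all copies of the gates in $U_1$ that read it. Make $X$ and all rules into one clique. This split graph $G_k$ hosts every copy. Let $\Delta$ be the largest degree of a vertex in $X$. It does not depend on $k$, since the number of rules does not.

*(1) implies (2) and (3).* A satisfying assignment $Y$ is nonempty. So $N[Y]$ consists of the clique and of $Y^*$ in every copy. By Lemma 5, the process starting from $N[Y]$ marks $G_k$ within $h$ rounds. If $k\ge\Delta$, the process starting from $M_1=Y$ has $M_2=N[Y]$, so it needs at most one more round.

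*(3) implies (2).* The process starting from $M_1=S$ has $M_2\subseteq N[S]$. Now use monotonicity.

*(2) implies (1).* Let $S$ be a solution, and pick a copy that contains no vertex of $S$. Then $N[S]$ contains no inner signal of this copy, and the inputs it contains are exactly $(S\cap X)^*$. By Lemma 4, $S\cap X$ satisfies $F$. ∎

## 4 Bounded-Round Forcing with Small Thresholds

We now prove matching bounds. Each propagation round is worth two levels of the hierarchy, with one exception: in the pre-marked problems, the first propagation round needs no quantifier at all.

### Lower Bound

**Lemma 8.** *Fix $k\ge1$. On split graphs, $\ell$-round $k$-PDS is $W[2\ell]$-hard for $\ell\ge1$. For $\ell\ge2$, again on split graphs, Pre-Marked $\ell$-round $k$-Forcing is $W[2\ell-2]$-hard and its failed version is $W[2\ell-3]$-hard.*

*Proof.* The first claim follows from Lemma 7 and Fact 1.

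For the others, consider a monotone circuit with alternating layers, of which $\ell-1$ are or-layers, including the bottom one. It can be read as a layered circuit of height $\ell$ and slack zero that accepts exactly its satisfying assignments:

- $U_1$ is the set of variables, and $U_2,\dots,U_\ell$ are the or-layers;
- a bottom or-gate has the term $(\{x\},1)$ for each variable $x$ it reads;
- the and-gates below the other or-gates become their terms.

If the output is an and-gate, it is expressed by the acceptance condition. If it is an or-gate, it is the only gate of $U_\ell$.

*Successful selections.* A monotone $(2\ell-2)$-normalized circuit has this form. So Lemma 6(1) gives a reduction from WMNS[$2\ell-2$].

*Failing selections.* Let $\ell\ge3$. By De Morgan's laws, the negation of an antimonotone $(2\ell-3)$-normalized circuit has this form. So Lemma 6(2) gives a reduction from WANS[$2\ell-3$].

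For $\ell=2$ we reduce from Independent Set on a graph with at least one edge. Its vertices form $U_1$, and $U_2$ is a single gate with a term $(\{x,y\},2)$ for every edge $xy$. This circuit rejects exactly the independent sets, and Lemma 6(2) applies. ∎

### Upper Bound

Listing all possible sets of unmarked neighbors of a vertex takes time $n^{\Theta(k)}$. We instead certify that there are few of them by a coloring in which no two receive the same color. This is a condition on pairs of vertices.

**Lemma 9.** *In time $2^{O(k)}n^{O(1)}$ one can compute, for every vertex $v$, a family $\mathcal C(v)$ of subsets of $V\times V$, called certificates, with the following property. In every forcing process with threshold $k$, we have $v\in M_{i+1}$ if and only if there is a $c\in\mathcal C(v)$ such that every $(y,y')\in c$ has $y\in M_i$ or $y'\in M_i$.*

*Proof.* We may assume $k\le n$. Let $\mathcal F$ be the family of maps $V\to[k]$ from Fact 3. The family $\mathcal C(v)$ contains $\{(v,v)\}$ and, for all $w\in N(v)$ and $f\in\mathcal F$, the certificate
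$$c_{w,f}=\{(w,w)\}\cup\{(y,y')\mid y,y'\in N(w),\ y\ne y',\ f(y)=f(y')\}.$$
The first certificate covers the case $v\in M_i$. The set $M_i$ meets every pair of $c_{w,f}$ if and only if $w\in M_i$ and $f$ is injective on $N(w)\setminus M_i$. Some $f\in\mathcal F$ is injective on that set if and only if the set has at most $k$ elements. ∎

For a pre-marked instance, write $M_2(S)$ for the set $M_2$ obtained from the selection $S$. Only few subsets of the selection can matter for this set.

**Lemma 10.** *In time $2^{O(d+k)}n^{O(1)}$ one can compute a family $\mathcal T$ of vertex sets, closed under taking subsets, such that every selection $S$ with $|S|\le d$ satisfies*
$$M_2(S)=\bigcup_{T\in\mathcal T,\ T\subseteq S}M_2(T).$$

*Proof.* Let $\mathcal T$ contain the empty set, all singletons, and all subsets of $N[w]\setminus P$ for every vertex $w$ with $|N(w)\setminus P|\le d+k$. This family has at most $1+n+2^{d+k+1}n$ members.

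The inclusion $\supseteq$ holds by monotonicity. For the other inclusion, let $v\in M_2(S)$. If $v\in P$, take $T=\emptyset$. If $v\in S$, take $T=\{v\}$.

Otherwise $v$ is forced by some $w\in S\cup P$ with $|N(w)\setminus(S\cup P)|\le k$. Then $|N(w)\setminus P|\le d+k$, so $T=S\cap(N[w]\setminus P)$ belongs to $\mathcal T$. The sets $T\cup P$ and $S\cup P$ agree on $N[w]$. Hence $w$ also forces $v$ under the selection $T$. ∎

**Lemma 11.** *In time $2^{O(d+k)}n^{O(1)}$, an instance of any of the following problems can be transformed into a structure and a $\Sigma_{t,2^\ell}$-sentence such that the structure satisfies the sentence if and only if the instance has a solution. The sentence depends only on the problem, $d$ and $\ell$.*

1. *$\ell$-round Generalized $k$-Forcing, with $t=2\ell$ and $\ell\ge1$.*
2. *Pre-Marked $\ell$-round $k$-Forcing, with $t=2\ell-2$ and $\ell\ge2$.*
3. *Failed Pre-Marked $\ell$-round $k$-Forcing, with $t=2\ell-3$ and $\ell\ge2$.*

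*Proof.* The universe contains the vertices and the certificates of Lemma 9. A unary relation $V$ identifies the vertices. The relation $\mathrm{Cert}(c,v)$ means $c\in\mathcal C(v)$, and $\mathrm{Pair}(c,y,y')$ means $(y,y')\in c$.

Variables $s_1,\dots,s_d$ describe the selection $S=\{s_1,\dots,s_d\}$. They need not be distinct, and by monotonicity we can ignore the empty selection. We construct formulas $\mu_i(v)$ which state, for a vertex $v$, that $v\in M_i$.

*Propagation.* By Lemma 9 we can set
$$\mu_{i+1}(v)=\exists c\,\forall y\,\forall y'\,\Big(\mathrm{Cert}(c,v)\wedge\big(\neg\mathrm{Pair}(c,y,y')\vee\mu_i(y)\vee\mu_i(y')\big)\Big).\tag{2}$$
Suppose $\mu_i$ is quantifier-free, or is in prenex form with alternating blocks of which the first is existential. After renaming bound variables, the prefixes of $\mu_i(y)$ and $\mu_i(y')$ can be merged block by block. This keeps the number of blocks and doubles their lengths. Thus each use of (2) adds exactly two blocks, and all blocks in $\mu_\ell$ have length at most $2^\ell$.

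*Arbitrary initialization.* Let $\mathrm{Init}(s,v)$ mean $v\in\eta(s)$, and put $\mu_1(v)=\bigvee_{j\in[d]}\mathrm{Init}(s_j,v)$. Then $\mu_\ell$ has $2\ell-2$ blocks. With $\sigma=\bigwedge_jV(s_j)$, the instance has a solution if and only if
$$\exists\bar s\ \forall v\,\big(\sigma\wedge(\neg V(v)\vee\mu_\ell(v))\big)\tag{3}$$
holds. In prenex form this sentence has $2\ell$ blocks.

*Pre-marked vertices.* We start the recursion one round later, with a quantifier-free formula $\mu_2$. Add the members of the family $\mathcal T$ from Lemma 10 and an element $\bot$ to the universe. Add a unary relation for $P$ and the following relations:

- $\mathrm{Empty}(z)$ holds for $z=\emptyset\in\mathcal T$ only.
- $\mathrm{Add}(z,s,z')$ holds, for $z\in\mathcal T\cup\{\bot\}$ and $s\in V$, for exactly one $z'$. It is $z\cup\{s\}$ if $z\ne\bot$ and this set lies in $\mathcal T$, and it is $\bot$ otherwise.
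- $\mathrm{Mark}(z,v)$ holds if $z\in\mathcal T$ and $v\in M_2(z)$.

Introduce a variable $z_I$ for every $I\subseteq[d]$, and let
$$\sigma'=\sigma\wedge\mathrm{Empty}(z_\emptyset)\wedge\bigwedge_{\emptyset\ne I\subseteq[d]}\mathrm{Add}\big(z_{I\setminus\{\max I\}},\,s_{\max I},\,z_I\big).$$
For every choice of vertices $\bar s$, exactly one tuple $\bar z$ satisfies $\sigma'$. Since $\mathcal T$ is closed under subsets, induction on $|I|$ shows that $z_I=\{s_j\mid j\in I\}$ if this set lies in $\mathcal T$, and $z_I=\bot$ otherwise. By Lemma 10, the formula
$$\mu_2(v)=\bigvee_{I\subseteq[d]}\mathrm{Mark}(z_I,v)$$
is therefore correct. Applying (2) from here on gives a formula $\mu_\ell$ with $2\ell-4$ blocks. Replacing $\exists\bar s$ by $\exists\bar s\,\exists\bar z$ and $\sigma$ by $\sigma'$ in (3) yields a sentence with $2\ell-2$ blocks.

*Failing selections.* In the same structure, use
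$$\exists\bar s\,\exists\bar z\,\exists v\,\Big(\sigma'\wedge\bigwedge_j\neg P(s_j)\wedge\bigwedge_{i<j}s_i\ne s_j\wedge V(v)\wedge\neg\mu_\ell(v)\Big).$$
The formula $\neg\mu_\ell$ is quantifier-free or starts with a universal block. So the sentence has $2\ell-3$ blocks.

In each case the universe has $2^{O(d+k)}n^{O(1)}$ elements and all relations have arity at most three. The time bound follows. ∎

For small thresholds, Lemma 11 is a parameterized reduction to the problem in Fact 2. Together with Lemma 8, and because PDS is a special case of Generalized Forcing, we obtain our main result.

**Theorem 12.** *Let the threshold $k$ be fixed, a second parameter, or at most $c\log_2n$ for a fixed $c\ge1$.*

1. *For every $\ell\ge1$, $\ell$-round $k$-PDS and $\ell$-round Generalized $k$-Forcing are $W[2\ell]$-complete.*
2. *For every $\ell\ge2$, Pre-Marked $\ell$-round $k$-Forcing is $W[2\ell-2]$-complete.*
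3. *For every $\ell\ge2$, Failed Pre-Marked $\ell$-round $k$-Forcing is $W[2\ell-3]$-complete.*

*All three statements also hold on split graphs.*

The remaining entry of Table 1 for small thresholds needs no new argument. As observed in [17], a yes-instance of $\ell$-round $k$-Forcing has $n\le d(k+1)^{\ell-1}$. In each of the three settings, this bounds $n$ by a function of the parameter.

## 5 Hardness with Unrestricted Thresholds

Lemma 10 relies on the threshold being small. With a large threshold, a vertex can test whether the whole selection lies in its neighborhood, and so whether the selection avoids a given set. This provides negation. The same principle underlies Berkowitz's replacement of negations by thresholds on inputs of fixed weight [6].

**Lemma 13.** *Let $\ell\ge2$ and let the threshold be unrestricted. On split graphs, Pre-Marked $\ell$-round $k$-Forcing is $W[2\ell-1]$-hard. Its failed version and $\ell$-round $k$-Forcing are $W[2\ell-2]$-hard.*

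*Proof.* The claim on $\ell$-round $k$-Forcing is Lemma 7 with $h=\ell-1$ and $k=\Delta$.

For the other claims, let $X$ be a set of more than $d$ variables. For $B\subseteq X$ define the term
$$\tau(B)=\begin{cases}(X\setminus B,\ d)&\text{if }|X\setminus B|\ge d,\\ (X,\ d+1)&\text{otherwise.}\end{cases}$$
On a set $Y\subseteq X$ with $|Y|\le d$, this term is true if and only if $|Y|=d$ and $Y\cap B=\emptyset$.

Consider an antimonotone circuit with alternating layers, of which $\ell-1$ are or-layers, and whose bottom layer consists of and-gates. Let $U_1=X$, and let $U_2,\dots,U_\ell$ be the or-layers. Replace each bottom gate $\bigwedge_{x\in B}\neg x$ by the term $\tau(B)$. Treat the other and-gates as in Lemma 8.

The resulting layered circuit $C$ has height $\ell$ and slack less than $k:=|X|$. It agrees with the given circuit on all sets of size $d$. It rejects all smaller sets, because they make no gate of $U_2$ true.

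*Successful selections.* An antimonotone $(2\ell-1)$-normalized circuit has the required form. So Lemma 6(1) gives a reduction from WANS[$2\ell-1$].

*Failing selections.* The negation of a monotone $(2\ell-2)$-normalized circuit has the required form. So Lemma 6(2) gives a reduction from WMNS[$2\ell-2$]. ∎

For two rounds, these bounds are tight.

**Lemma 14.** *With unrestricted threshold, Pre-Marked $2$-round $k$-Forcing is in $W[3]$. Its failed version and $2$-round $k$-Forcing are in $W[2]$.*

*Proof.* Instances with $|V\setminus P|<d$ are trivial. In all others, monotonicity lets us restrict attention to selections of $d$ distinct vertices $s_1,\dots,s_d$ outside $P$. This is a quantifier-free condition.

Expand $G$ by unary relations for $P$ and for the sets $B_j=\{w\mid |N(w)\setminus P|\le k+j\}$, where $0\le j\le d$. The formula $\mu_1(v)=P(v)\vee\bigvee_j v=s_j$ defines $M_1$. Since $|N(w)\setminus M_1|=|N(w)\setminus P|-|N(w)\cap S|$, the vertex $w$ can force in the first propagation round if and only if it satisfies
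$$\varphi(w)=\mu_1(w)\wedge\bigvee_{I\subseteq[d]}\Big(B_{|I|}(w)\wedge\bigwedge_{j\in I}E(w,s_j)\Big).$$
Hence $M_2$ is defined by
$$\mu_2(v)=\exists w\,\big(\mu_1(v)\vee(E(w,v)\wedge\varphi(w))\big).$$
The existence of a successful selection is thus expressed with the prefix $\exists\bar s\,\forall v\,\exists w$. The existence of a failing one is expressed with the prefix $\exists\bar s\,\exists v\,\forall w$.

If $P=\emptyset$, only selected vertices can force in this round. Then $\exists w$ can be replaced by a disjunction over $s_1,\dots,s_d$, which leaves the prefix $\exists\bar s\,\forall v$. All three claims follow from Fact 2. ∎

**Theorem 15.** *Let $\ell\ge2$ and let the threshold be unrestricted. Then Pre-Marked $\ell$-round $k$-Forcing is $W[2\ell-1]$-hard, while Failed Pre-Marked $\ell$-round $k$-Forcing and $\ell$-round $k$-Forcing are $W[2\ell-2]$-hard. For $\ell=2$, the three problems are complete for $W[3]$, $W[2]$ and $W[2]$, respectively.*

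Adding isolated pre-marked vertices shows that the two pre-marked problems stay this hard when $k\le n^\varepsilon$, for any fixed $\varepsilon>0$. Parts 2 and 3 of Theorem 12 therefore do not extend to such thresholds, unless two consecutive levels of the W-hierarchy coincide.

## 6 Conclusion

Every combination of initialization, round limit and threshold classified in [17] now has an exact place in the hierarchy. Pre-marked forcing lies two levels below power domination with the same number of rounds, and its failed version lies three levels below. These placements persist for parameterized and logarithmic thresholds. Polynomial thresholds make both pre-marked problems hard for the next level.

The picture for unrestricted thresholds is incomplete. We have no upper bound inside the W-hierarchy for $\ell\ge3$, nor for PDS with $\ell=2$. By Lemma 6, such bounds for all $\ell$ would also apply to the weighted satisfiability of constant-height layered circuits with majority terms, a model close to the one studied in [14]. Thresholds between $\log n$ and $n^\varepsilon$ are another natural case to examine. The question from [17] of whether Zero Forcing without a round limit has a polynomial kernel is not settled here.
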